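\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Ish}{{\sf Ish}}
\newcommand{\Shi}{{\sf Shi}}
\newcommand{\Cox}{{\sf Cox}}
\newcommand{\Rec}{{\sf Rec}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hS}{\widehat{\mathcal S}}

\begin{document}

\title{Bijections for the extended Shi and Ish arrangements of types A, B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leven, Rhoades, and Wilson constructed a bijection between the regions of the deleted Shi and Ish arrangements which preserves ceiling partitions and degrees of freedom. We construct such a bijection for every deleted $m$-Shi arrangement of type A, and for the full $m$-Shi arrangements of types B and C. In type A our map preserves a finer statistic, even when $m=1$. The main tools are an encoding of regions by lists called {\sf fillings} and Joyal's exchange of paths for cycles. We also prove that in types D and E the only arrangements which match the Shi arrangement under all deletions are rescaled Weyl group images of it.
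\end{abstract}

\maketitle

\section{Introduction}

This paper extends the Shi/Ish correspondence to all Fuss parameters and to further root systems. We first recall the objects involved.

Let $\Phi$ be a crystallographic root system, whose roots we regard as linear forms. The {\sf Coxeter arrangement} $\Cox(\Phi)$ consists of the hyperplanes $\alpha=0$. For $m\geq1$ and $G\subseteq\Phi^+$, the {\sf deleted $m$-Shi arrangement} is
\[
\Shi^m(G):=\{\alpha=s \,:\, \alpha\in\Phi^+,\ s\in\mathbb Z,\ |s|<m\}\cup\{\alpha=m \,:\, \alpha\in G\}.
\]
We write $\Shi^m(\Phi)$ when $G=\Phi^+$, and we omit $m$ when $m=1$. In type A$_{n-1}$ we work in $\RR^n$ and view $G$ as a graph on $[n]$. Armstrong \cite{A} introduced the Ish arrangement, and Armstrong and Rhoades \cite{AR} its deleted version $\Ish(G)$, in which each hyperplane $x_i-x_j=1$ of $\Shi(G)$ is replaced by $x_1-x_j=i$.

A {\sf ceiling} of a region $R$ is a non-linear hyperplane which spans a facet of $R$ and has $R$ and the origin on the same side. The number of {\sf degrees of freedom} of $R$ is the dimension of the cone $\Rec(R)=\{v: R+v\subseteq R\}$. The edges of $G$ which index the ceilings of a region of $\Shi(G)$ or $\Ish(G)$ generate its {\sf ceiling partition}. A region is {\sf dominant} if all positive roots are positive on it.

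\begin{theorem}[Leven--Rhoades--Wilson \cite{LRW}]\label{old}
For every graph $G$ there is an explicit bijection between the regions of $\Shi(G)$ and $\Ish(G)$ preserving ceiling partitions and degrees of freedom. Another bijection preserves ceiling partitions and dominance.
\end{theorem}

The underlying equalities of numbers come from \cite{AR}, where the authors also asked for Ish arrangements of other types. Later work has treated freeness, characteristic polynomials, and arrangements lying between Shi and Ish \cite{AST,ATT,CLW1,DG}. The closest to ours is that of Tran and Tsujie \cite{TT}. They defined an Ish arrangement of type B and showed that it has the characteristic polynomial of $\Shi(B_n)$. They also announced a paper of Numata, Tsujie, and Yazawa comparing the regions of these two arrangements by number of ceilings and degrees of freedom. We have not seen that paper, and we claim no priority for this count in type B with $m=1$. The distribution of degrees of freedom alone is determined by the characteristic polynomial \cite{Z}, but this gives neither a bijection nor information on ceilings.

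\begin{problem}\label{prob}
For which $\Phi$ and $m$ does the first bijection of Theorem~\ref{old} have an analog?
\end{problem}

Throughout, put $M:=(m-1)n$. We pair the $m$-Shi arrangements with
\begin{align*}
\Ish^m(G)&:=\Cox(A_{n-1})\cup\{x_1-x_j=a: j\geq 2,\ a\in[M]\}\cup\{x_1-x_j=M+i:(i<j)\in G\},\\
\Ish^m(B_n)&:=\Cox(B_n)\cup\{x_j=a: j\in[n],\ a\in\mathbb Z,\ 1-M-j\leq a\leq M+j\}.
\end{align*}
For $m=1$ these are $\Ish(G)$ and, after reversing coordinates, the arrangement of Tran and Tsujie. For general $m$ they belong to the $N$-Ish families of \cite{AST,TT}.

The hyperplanes on the left sides below are called {\sf top hyperplanes}. Each has an associated reflecting hyperplane:
\begin{align*}
\alpha=m\ &\longmapsto\ \alpha=0, & x_j=\pm(M+i)\ &\longmapsto\ x_j=\pm x_i\quad(i<j),\\
x_1-x_j=M+i\ &\longmapsto\ x_i=x_j, & x_j=M+j\ &\longmapsto\ x_j=0.
\end{align*}
The {\sf ceiling flat} of a region is the intersection of the reflecting hyperplanes associated to its top ceilings. In type A a flat is a set partition, and for $m=1$ we recover the ceiling partition. Write $a^{\overline r}=a(a+1)\cdots(a+r-1)$.

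\begin{theorem}\label{thmA}
For every $m\geq1$ and every graph $G$ on $[n]$, there is an explicit bijection between the regions of $\Shi^m(G)$ and $\Ish^m(G)$ which preserves ceiling partitions, degrees of freedom, and profiles. If $\Pi$ has $k$ blocks and all its arcs lie in $G$, then
\[
d\,\frac{(k-1)!}{(k-d)!}\,(mn-k)^{\overline{k-d}}
\]
regions have ceiling partition $\Pi$ and $d$ degrees of freedom, for $1\leq d\leq k$.
\end{theorem}

The profile, defined in Section~\ref{secA}, refines degrees of freedom. The corresponding map of \cite{LRW} does not preserve it.

\begin{theorem}\label{thmBC}
Let $\Phi$ be $B_n$ or $C_n$, and let $m\geq1$. There is an explicit bijection between the regions of $\Shi^m(\Phi)$ and $\Ish^m(B_n)$ which preserves ceiling flats and degrees of freedom. If $X$ is a flat of dimension $k$, then
\[
2^k\,\frac{k!}{(k-d)!}\,(mn-k)^{\overline{k-d}}
\]
regions have ceiling flat $X$ and $d$ degrees of freedom, for $0\leq d\leq k$.
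\end{theorem}

In the remaining simply laced types, Theorem~\ref{old} has no nontrivial analog.

\begin{theorem}\label{thmDE}
Let $\Phi$ be $D_n$ $(n\geq4)$, $E_6$, $E_7$, or $E_8$, with Weyl group $W$. For $\alpha\in\Phi^+$ let $K_\alpha$ be any affine hyperplane avoiding the origin. Suppose that $\Cox(\Phi)\cup\{K_\alpha:\alpha\in G\}$ and $\Shi(G)$ have equally many regions whenever $|G|\leq2$. Then for some $w\in W$ and $c>0$, the $K_\alpha$ are exactly the hyperplanes $\delta=c$ with $\delta\in w\Phi^+$.
\end{theorem}

In {\bf Section~\ref{back}} we label Shi and Ish regions by diagrams. In {\bf Section~\ref{secA}} we introduce fillings and prove Theorem~\ref{thmA}. In {\bf Section~\ref{secC}} we prove Theorem~\ref{thmBC} in type C, and in type B when $m=1$. There we also deduce a conjecture stated in the arXiv version of \cite{TT}. {\bf Section~\ref{secB}} completes type B, and {\bf Section~\ref{secD}} proves Theorem~\ref{thmDE}. In {\bf Section~\ref{close}} we explain which further extensions fail and what is left of Problem~\ref{prob}.

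\section{Background}\label{back}

\subsection{Roots and partitions}
The set of {\sf letters} is $[n]$ in type A, $\pm[n]$ in type C, and $\pm[n]\cup\{0\}$ in type B. We call B and C the {\sf signed types}, and there we put $x_{-i}=-x_i$ and $x_0=0$. Order the letters by $1\prec\dots\prec n\prec0\prec-n\prec\dots\prec-1$. The positive roots are the forms $x_i-x_j$ with $i\prec j$, except that $j=-i$ is excluded in type B.

We identify flats of $\Cox(\Phi)$ with partitions $\Pi$ of the letters. In the signed types $\Pi$ must be stable under negation and have at most one {\sf zero block} $P=-P$. The dimension $k$ of the flat is the number of blocks in type A, and the number of pairs $\pm P$ of nonzero blocks otherwise. Let $\Delta(\Pi)$ be the set of roots $x_i-x_j$ with $i\prec j$ consecutive in a block. These $n-k$ roots are linearly independent and cut out the flat.

\subsection{Nonnesting orders}
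A {\sf chain} is a finite sequence of {\sf marks}, each joined to the next by an {\sf arc}. Its first mark is its {\sf head}. A {\sf nonnesting order} of a family of disjoint chains is a linear order of all the marks in which arcs run from left to right, and in which any two arcs have their left ends and their right ends in the same order.

A pair $(u,v)$ {\sf covers} $(u',v')$ if $u\leq u'<v'\leq v$. Cutting the order at every gap which no arc covers divides it into {\sf components}. A {\sf mirror} is an involution $u\mapsto\bar u$ of the marks carrying each chain, reversed, onto a chain. An order is {\sf symmetric} if the mirror reverses it. The next lemma is a form of the Scott--Suppes theorem \cite{SS}.

\begin{lemma}\label{real}
Every nonnesting order admits a strictly increasing real function $p$ on its marks such that $p(v)-p(u)=1$ for each arc $(u,v)$, and $p(v)-p(u)>1$ for each pair $u<v$ covered by no arc. If the order is symmetric, we may take $p(\bar u)=-p(u)$.
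\end{lemma}

\begin{proof}
Place the marks from left to right, keeping the latest mark at distance less than $1$ from the left end of every unfinished arc. Let $v$ be the next mark and $w$ its predecessor. If no arc covers $(w,v)$, put $p(v)=p(w)+2$. Otherwise let $(u,v')$ be the leftmost arc which does. The uncovered pairs $(u',v)$ are those with $u'<u$, and $v$ ends an arc only if $v=v'$. Put $p(v)=p(u)+1$ if $v=v'$, and take $p(v)$ slightly smaller otherwise. All the requirements persist. In the symmetric case, replace $p(u)$ by $(p(u)-p(\bar u))/2$.
\end{proof}

\subsection{Shi diagrams}
The labeling below follows Athanasiadis and Linusson \cite{AL} and \cite{AR}. Symmetric versions appear in work of M\'esz\'aros \cite{Me} and of Deshpande and Menon \cite{DM}.

Give each letter $i$ the marks $(i,1),\dots,(i,m)$. In the signed types the mirror is $(i,s)\mapsto(-i,m+1-s)$. A block $\{i_1\prec\dots\prec i_r\}$ is identified with the chain
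\[
(i_1,1),\dots,(i_1,m),(i_2,1),\dots,(i_r,m).
\]
A {\sf Shi diagram} of shape $\Pi$ is a nonnesting order of the blocks of $\Pi$, required to be symmetric in the signed types.

A point $x$ places the mark $(i,s)$ at
\begin{equation}\label{pos}
p(i,s)=s-\tfrac{m+1}{2}-x_i.
\end{equation}
Let $\hS(G):=\Shi^m(G)$ in types A and C. In type B, form $\hS(G)$ by adding to $\Shi^m(G)$ the hyperplanes
\[
H_{a,c}:=\{2x_a=c\}\qquad(a\in\pm[n],\ c\text{ odd},\ 0<c<m).
\]
Nothing is added when $m=1$. In every type, the non-top hyperplanes of $\hS(G)$ are exactly those on which two marks coincide.

\begin{proposition}\label{shi}
The regions of $\hS(G)$ are in bijection with the Shi diagrams whose shape $\Pi$ satisfies $\Delta(\Pi)\subseteq G$. The top ceilings of the region are the hyperplanes $\alpha=m$ with $\alpha\in\Delta(\Pi)$. Its number of degrees of freedom is the number of components of the diagram in type A. In the signed types it is the number of components strictly to the right of the center.
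\end{proposition}

\begin{proof}
The order of the marks is constant on a region $R$. Call $(i,s)\to(i,s+1)$ a {\sf rod arc}. For each expression of a root $\alpha\in G$ as $x_i-x_j$, call the pair $((i,m),(j,1))$ a {\sf link}. Its signed length is $\alpha-m+1$. Call it {\sf short} if $\alpha<m$ on $R$.

Select the short links which run from left to right and are covered by no rod arc and no other short link. A short link cannot cover a rod arc, so the rod arcs and the selected links form a nonnesting order of chains. In the signed types this order is symmetric. A self-mirror chain must contain the letter $0$ in type B. In type C it has a self-mirror middle arc, and two such arcs would be nested. So there is at most one self-mirror chain, and we have a Shi diagram. This diagram determines $R$, because
\begin{equation}\label{short}
\text{a link is short if and only if it runs backward or is covered by an arc of the diagram.}
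\end{equation}

Conversely, given a diagram, Lemma~\ref{real} and \eqref{pos} produce a point $x$. The hyperplanes of $\hS(G)$ through $x$ are exactly the $\alpha=m$ with $\alpha\in\Delta(\Pi)$. They are independent, so some region adjacent to $x$ has all of them as ceilings. This region satisfies \eqref{short} for the given diagram, and hence has that diagram. It has no other top ceiling. Indeed, at a generic point of the corresponding facet, a link of length $1$ would run backward or lie properly inside an arc of length at most $1$.

Finally, translation by $v$ displaces the marks of $i$ by $-v_i$. If $v\in\Rec(R)$, the displacements increase weakly from left to right and agree at the two ends of each arc, so they are constant on components. By \eqref{short}, every displacement of this kind preserves $R$. In the signed types the displacements are also antisymmetric. This gives the dimension of $\Rec(R)$.
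\end{proof}

\subsection{Ish diagrams}
We adapt the Ish ceiling diagrams of \cite{AR}. Consider an Ish arrangement with any subset of its top hyperplanes retained. Put $z_j=x_1-x_j$ in type A and $z_j=|x_j|$ in the signed case. A top hyperplane on which $z_j=M+i$ has {\sf letter} $j$ and {\sf level} $i$.

A set $N$ of retained top hyperplanes is {\sf non-attacking} if its letters are distinct and its levels are distinct. Its {\sf posts} are the numbers $0,1,\dots,M$, together with $M+i$ for each level $i$ of $N$. The elements of $[n]$ which are not letters of $N$ are {\sf free}, with the exception of $1$ in type A. An {\sf Ish diagram} on $N$ is a linear order of the free letters and the posts in which the posts increase. In the signed case each free letter also carries a sign, and the post $0$ comes first.

\begin{proposition}\label{ish}
The top ceilings of any region form a non-attacking set. The regions with set of top ceilings $N$ are in bijection with the Ish diagrams on $N$. The number of degrees of freedom is the number of free letters before the first post or after the last, increased by one in type A.
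\end{proposition}

\begin{proof}
Fix a region $R$. A top hyperplane with letter $j$ is separated from $R$ by a parallel non-top hyperplane if $z_j<M$ on $R$, or (in the signed case) if its sign is opposite to that of $x_j$. Ignore these, and denote the others by pairs $(i,j)$.

Call $(i,j)$ short if $z_j<M+i$. Say that $(i,j)$ covers $(i',j')$ if $z_{j'}\leq z_j$ and $i'\geq i$. Let $N$ consist of the short pairs covered by no other short pair. Then $N$ is non-attacking, and its levels increase with the values $z_j$ of its letters. Record the signs and the relative order of the $z_j$ and $0,\dots,M$, replacing $j$ by the post $M+i$ for $(i,j)\in N$. This Ish diagram determines $R$, since a pair is short exactly when a member of $N$ covers it.

Conversely, given a diagram on $N$, choose a point on all the hyperplanes of $N$ as follows. The free letters before the post $0$ receive negative values $z_j$. Those in the gap before a post $a>0$ receive values in $(a-1,a)$, and those after the last post receive values above $M+n$. Choose these values in the prescribed order and use the prescribed signs. At this point, a pair $(i,j)\notin N$ has $z_j<M+i$ if a member of $N$ covers it, and $z_j>M+i$ otherwise.

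The members of $N$ are independent, so an adjacent region has all of them as ceilings and has the given diagram. The inequality of any other short pair follows from the remaining inequalities, so there are no other top ceilings. The $z_j$ from the first post to the last are bounded on the region, while the others may move outward subject only to their order.
\end{proof}

Non-attacking sets correspond bijectively to flats. In type A they are the arc sets of set partitions, and the free letters together with $1$ are the block minima. In the signed case, a member $x_j=M+j$ prevents $j$ from being the letter or level of another member, and these $j$ give the zero block. The other members join the remaining letters into increasing signed paths, which give the pairs $\pm P$. Each pair has one free letter, whose sign selects $P$ or $-P$. For a flat of dimension $k$ there are always $M+(n-k)=mn-k$ gaps between consecutive posts.

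\section{A bijection in type A which preserves ceiling partitions and profiles}\label{secA}

\subsection{Fillings}
Fix a family of chains, and call their arcs {\sf slots}. A {\sf filling} consists of a list of {\sf leaders} and one list for each slot, such that every chain appears exactly once in total. Lists are ordered and may be empty. If $P$ appears in a slot of $Q$, then $Q$ is the {\sf parent} of $P$. A filling is {\sf acyclic} if repeatedly taking parents always leads to a leader.

The following is a breadth-first encoding, in the spirit of Bernardi's trees \cite{B}.

\begin{lemma}\label{queue}
Nonnesting orders are in bijection with acyclic fillings. The leaders are the chains whose heads begin the components, in order.
\end{lemma}

\begin{proof}
A head $h$ which does not begin a component lies strictly under some arc. Let $v$ be the first mark after $h$ which is not a head, and place the chain of $h$ in the slot $(u,v)$. Order each list by the positions of the heads. Nonnesting forces $u<h$, so the head of the parent precedes $h$ and the filling is acyclic.

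To invert this, write down the marks from left to right while keeping a queue of arcs. Whenever a mark is written, its outgoing arc, if any, joins the back of the queue. If the queue is empty, write the head of the next leader. Otherwise remove the front arc, write the heads of the chains in its list, and then write its right end. Acyclicity ensures that every mark is written. Arcs end in the order in which they begin, so the result is nonnesting. The two procedures undo each other.
\end{proof}

Now take the chains to be the blocks of a partition $\Pi$ of $[n]$, and let $P_\star$ be the block containing $1$. Call a filling {\sf anchored} if $P_\star$ is a leader. An anchored filling may have cycles.

Match the slot leaving the mark $(i,s)$ with the gap just before the post $(s-1)n+i$. This pairs the $mn-k$ slots with the $mn-k$ gaps. Replace each free letter by its block. Take as leaders the blocks before the post $0$, then $P_\star$, then the blocks after the last post. By Propositions~\ref{shi} and~\ref{ish} and Lemma~\ref{queue}, for ceiling partition $\Pi$ we obtain
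\begin{equation}\label{dict}
\text{Shi regions}\longleftrightarrow\text{acyclic fillings},\qquad
\text{Ish regions}\longleftrightarrow\text{anchored fillings}.
\end{equation}
On both sides, the number of leaders is the number of degrees of freedom.

The {\sf profile} of a region records the length of the list in each slot. It also records the leader list, with the leader reached from $P_\star$ replaced by a symbol $\star$.

\subsection{The map $\jmath$}
We use Joyal's device \cite{J} for trading a path for cycles. Given an acyclic filling, let $P_0,P_1,\dots,P_r=P_\star$ be the path from a leader down to $P_\star$. Let $P_0',\dots,P_{r-1}'$ be the blocks $P_0,\dots,P_{r-1}$ sorted by their minima. The map $\jmath$ puts $P_\star$ in the place of $P_0$, and puts $P_i'$ in the place of $P_{i+1}$ for $0\leq i<r$. Nothing else moves.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The new filling is anchored and has the same profile as the old one. In it, the parent of $P_i'$ is $P_i$, so the parent function permutes $P_0,\dots,P_{r-1}$. Every other block leads to one of these or to a leader. Hence these are exactly the blocks lying on cycles.

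Conversely, given any anchored filling, sort the blocks on cycles as $P_0',\dots,P'_{r-1}$. Let $P_i$ be the parent of $P_i'$, and set $P_r=P_\star$. Put $P_0$ in the place of $P_\star$ and $P_{i+1}$ in the place of $P_i'$. The result is acyclic, and this construction inverts $\jmath$. Applying $\jmath$ and \eqref{dict} to each $\Pi$ with $\Delta(\Pi)\subseteq G$ gives the bijection.

To build an anchored filling with $d$ leaders, choose the position of $P_\star$ and the other $d-1$ leaders in order. Then insert the remaining $k-d$ blocks one at a time into the $mn-k$ lists. This gives the formula.
\end{proof}

For example, let $m=1$ and consider the Shi diagram $8\,5\,1\,6\,3\,9\,2\,4\,7$ with blocks $13$, $27$, $4$, $569$, $8$. Its leaders are $8,569,27$. The slot $5\to6$ holds $13$, and the slot $2\to7$ holds $4$. The map $\jmath$ exchanges $569$ and $13$. The resulting Ish region has coordinate order $8\,1\,3\,4\,7\,5\,6\,9\,2$. The map of \cite[Section 8]{LRW} instead gives $8\,1\,4\,3\,7\,6\,5\,9\,2$, whose occupied slots are $1\to3$ and $6\to9$.

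We can also factor an Ish region. Apply $\jmath^{-1}$, separate the trees, and apply $\jmath$ to each tree. This writes a region with $d$ degrees of freedom as an ordered set partition into $d$ parts, with a relatively bounded Ish region on each part, compatibly with ceiling partitions. For $m=1$ it is a factorization of the kind requested in the closing problem of \cite{LRW}.

\section{A bijection in the signed types which preserves ceiling flats}\label{secC}

Consider a family of chains with a mirror, having at most one self-mirror chain of even length and at most one of odd length. A {\sf slot} is now a mirror orbit of arcs. Thus a pair of chains with $L$ marks each has $L-1$ slots, and a self-mirror chain with $L$ marks has $\lfloor L/2\rfloor$ slots.

A {\sf signed filling} consists of a leader list and a list for each slot. Together the lists contain exactly one chain from each mirror pair $P\neq\bar P$. There is no condition on cycles. We number mirror pairs and slots by some fixed rule, and we use this numbering to identify sets of slots or gaps of equal size.

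\begin{lemma}\label{signed}
Symmetric nonnesting orders are in bijection with signed fillings. The leaders are the chains whose heads begin the components strictly to the right of the center.
\end{lemma}

\begin{proof}
Call an arc {\sf crossing} if its ends lie strictly on opposite sides of the center. A chain has at most one crossing arc. The mirror reverses the order of the crossing arcs, so from left to right they read
\[
e_1,\dots,e_r,\ (e_0),\ \bar e_r,\dots,\bar e_1.
\]
Here $e_0$ is the middle arc of the even self-mirror chain, if there is one. The arcs $e_1,\dots,e_r$ belong to chains $P_1,\dots,P_r$ in distinct mirror pairs.

Start the queue of Lemma~\ref{queue} with the crossing arcs, followed by the arc leaving the central mark if there is one. The same procedure then encodes the right half of the order by a leader list and a list for each arc ending to the right of the center. These lists contain one chain from each pair other than those of $P_1,\dots,P_r$. The only condition is that taking parents leads to a leader, to a self-mirror chain, or to some $P_i$ or $\bar P_i$.

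Conversely, any choice of $e_1,\dots,e_r$ and of such lists produces a right half, to which we adjoin its mirror image. The result is nonnesting. For two arcs which are not both crossing, this follows from the queue rule and symmetry. For crossing arcs, the left ends occur in the order opposite to that of the right ends of the mirror arcs, and this is the displayed order.

Every slot now has one list, except that $\{e_i,\bar e_i\}$ has two, say $U_i$ for $e_i$ and $V_i$ for $\bar e_i$. Sort $P_1,\dots,P_r$ by the numbers of their pairs to get $P_1',\dots,P_r'$. Give the slot $\{e_i,\bar e_i\}$ the concatenated list $U_i,P_i',V_i$.

This is a signed filling. Viewing the parent function as a map on mirror pairs, the pairs on cycles are exactly those of $P_1,\dots,P_r$. In an arbitrary signed filling, the cycles therefore determine the chains $P_i'$. The slot containing $P_i'$ then determines $P_i$ and $e_i$, and the position of $P_i'$ in its list determines $U_i$ and $V_i$. So the construction is bijective.
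\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBC} in type C, and in type B with $m=1$]
Fix a flat $\Pi$ of dimension $k$, and suppose its zero block has $z$ positive letters. The nonzero blocks have $m(n-z)-k$ slots. The zero block has $mz$ slots in type C and $mz+\lfloor m/2\rfloor$ slots in type B. In the present cases the total is $mn-k$.

By Proposition~\ref{shi} and Lemma~\ref{signed}, the Shi regions with ceiling flat $\Pi$ correspond to the signed fillings with $mn-k$ slots. By Proposition~\ref{ish} so do the Ish regions, with the gaps as slots and the letters after the last post as leaders. On both sides the leaders count degrees of freedom. The formula follows by choosing the signs, choosing the $d$ leaders in order, and inserting the other $k-d$ blocks.
\end{proof}

Tran and Tsujie also considered partial deletions. Let $\Gamma$ be a graph on $[n+1]$, where an edge $(i<n+1)$ stands for a loop at $i$ in their notation. With $x_{n+1}=0$, put
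\begin{align*}
\mathcal S(\Gamma)&:=\Cox(B_n)\cup\{x_i-x_j=1:(i<j)\in\Gamma\},\\
\mathcal I(\Gamma)&:=\Cox(B_n)\cup\{x_i=n+2-j:(i<j)\in\Gamma\}.
\end{align*}
The last assertion below is conjectured in the introduction of the arXiv version of \cite{TT}.

\begin{corollary}
There is a bijection between the regions of $\mathcal S(\Gamma)$ and $\mathcal I(\Gamma)$ which preserves degrees of freedom and the set of edges indexing the ceilings. The two arrangements have the same characteristic polynomial.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{shi} to $\mathcal S(\Gamma)$, and Proposition~\ref{ish} to $\mathcal I(\Gamma)$ with its coordinates reversed. On both sides, the ceiling sets are the sets of edges with distinct smaller ends and distinct larger ends. For such a set of $c$ edges, the regions on either side correspond to signed fillings of $n-c$ pairs with $c$ slots.

Now consider any arrangement which contains $\Cox(B_n)$ and whose other hyperplanes are parallel to those of $\Cox(B_n)$. Zhang \cite{Z} (see also \cite[(5.8)]{CLW2}) proved that its characteristic polynomial is $\sum_d(-1)^{n-d}r_d\binom{(t-1)/2}{d}$, where $r_d$ counts the regions with $d$ degrees of freedom. The second assertion follows.
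\end{proof}

\section{The extended Shi arrangement of type B}\label{secB}

Let $\Phi=B_n$ and $m\geq2$, and write $\hS=\hS(\Phi^+)$. We must remove the added hyperplanes $H_{a,c}$. Deshpande and Menon \cite{DM} also reach type B by merging regions of a finer arrangement. Here we have to control ceilings and degrees of freedom as well.

The marks which coincide on $H_{a,c}$ are the {\sf twins} $(-a,s)$ and $(a,s+c)$, for $1\leq s\leq m-c$. On the {\sf inner} side $2x_a<c$, the mark $(-a,s)$ precedes its twin. The other side is the {\sf outer} side. Among the marks involved, the only possible left end of a link is $(a,m)$, and the only possible right end is $(-a,1)$.

\begin{lemma}\label{cut}
A region $R$ of $\Shi^m(B_n)$ meets at most one hyperplane $H_{a,c}$. If it meets one, then its outer piece has the same recession cone and the same top ceilings as $R$.
\end{lemma}

\begin{proof}
Suppose $R$ meets $H_{a,c}$. The hyperplanes $x_a=(c\pm1)/2$ belong to $\Shi^m(B_n)$, so $|x_a-c/2|<1/2$ on $R$. This excludes every other $H_{\pm a,c'}$. It also shows that $v_a=0$ on $\Rec(R)$, so both pieces have recession cone $\Rec(R)$.

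For $b\neq\pm a$, put $y=x_a-c/2$ and $y'=x_b-c'/2$. The hyperplanes $y=\pm y'$ belong to $\Shi^m(B_n)$, so $y^2-y'^2$ has constant sign on $R$. This sign is negative because $y$ vanishes somewhere on $R$. Hence $R$ misses $H_{b,c'}$.

Each top ceiling of $R$ is a ceiling of one of the pieces, and conversely. The two pieces have the same short links, and their orders differ only by exchanging twins. In passing to the outer piece, $(a,m)$ moves left past its twin and $(-a,1)$ moves right past its twin. So a forward link stays forward, covering relations between links are unchanged, and no link becomes covered by a rod arc. Every link selected in the inner piece is therefore selected in the outer piece.
\end{proof}

Let $P$ be a nonzero block of $\Pi$ whose last letter is $a$, and let $c$ be odd with $0<c<m$. {\sf Glue} the chains $P$ and $-P$ by identifying twins. This gives a self-mirror chain with $2m|P|-(m-c)$ marks. Its parity differs from that of the zero chain, so Lemma~\ref{signed} applies to the glued family. To {\sf unglue} an order of this family, replace each identified mark by $(-a,s)$ followed immediately by $(a,s+c)$.

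\begin{lemma}\label{glue}
Ungluing bijects the symmetric nonnesting orders of the glued families, over all choices of $(P,c)$, with the diagrams of shape $\Pi$ which label inner pieces.
\end{lemma}

\begin{proof}
Consider an inner piece, and take a generic point of its facet on $H_{a,c}$. Only twins coincide there, so twins are adjacent in the diagram. Suppose the diagram contained a link from $(a,m)$ to $(j,1)$. By nonnesting, $(j,1)$ would come after $(-a,m-c+1)$, and the link would have length greater than $1$ at the chosen point. This is impossible, so $a$ is the last letter of its block $P$. Since $x_a>0$, the marks of $a$ precede the corresponding marks of $0$, so $P$ is not the zero block. Identifying twins now gives a symmetric nonnesting order of the glued family. The pair $(P,c)$ is unique by Lemma~\ref{cut}.

Conversely, ungluing such an order gives a Shi diagram $D$, because doubled arcs have their left ends and their right ends split in the same way. Realize the glued order by Lemma~\ref{real}. The resulting point lies on $H_{a,c}$ and on the hyperplanes $\alpha=m$ for $\alpha\in\Delta(\Pi)$. It lies on no other hyperplane of $\hS$. Indeed, gluing could turn a link into an arc only through the arc from $(-a,m-c)$ to $(-a,m-c+1)$ or its mirror image, and $(-a,m-c+1)$ is neither a twin nor the right end of a link.

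These hyperplanes are independent, since $P$ is nonzero. Take the adjacent region on the origin side of all of them. It is an inner piece, and its marks are ordered as in $D$. Its short links are those which are backward or covered in the glued order. They remain so in $D$, because $(a,m)$ follows its twin and $(-a,1)$ precedes its twin. Hence the region has diagram $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBC} in type B with $m\geq2$]
Fix a flat $\Pi$ of dimension $k$ and put $\mu=\lfloor m/2\rfloor$. The regions of $\hS$ with ceiling flat $\Pi$ correspond to the set $\mathcal F$ of signed fillings with $mn-k+\mu$ slots. Let $\mathcal R\subseteq\mathcal F$ correspond to the inner pieces. Let $\mathcal E\subseteq\mathcal F$ consist of the fillings in which one of the first $\mu$ slots is nonempty.

By Lemma~\ref{cut}, the Shi regions with ceiling flat $\Pi$ correspond to $\mathcal F\setminus\mathcal R$. The Ish regions correspond to $\mathcal F\setminus\mathcal E$. In both cases the leaders count degrees of freedom.

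We define a bijection $\varphi:\mathcal E\to\mathcal R$. Given $F\in\mathcal E$, let slot $t\leq\mu$ be its first nonempty slot, and let $P$ be the first entry there. Delete $P$ and the first $t-1$ slots. There is a unique odd $c$ with $0<c<m$ and $\lceil(m-c)/2\rceil=t$. Gluing along $(P,c)$ replaces the $m|P|-1$ slots of $\pm P$ by $m|P|-t$ slots, so it also removes $t-1$ slots. What remains of $F$ is thus a signed filling of the glued family. Lemmas~\ref{signed} and~\ref{glue} convert it into an element $\varphi(F)$ of $\mathcal R$. Every step is reversible. Ungluing does not affect the components strictly to the right of the center, so $\varphi$ preserves the leader list.

We finish with Gordon's complementation principle \cite{G}. Start from $F\in\mathcal F\setminus\mathcal R$ and apply $\varphi$ until the result lies outside $\mathcal E$. No filling repeats, since $\varphi$ is injective and $F$ is not in its image. So the process stops, and iterating $\varphi^{-1}$ reverses it. This is the required bijection $\mathcal F\setminus\mathcal R\to\mathcal F\setminus\mathcal E$.
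\end{proof}

\section{Types D and E}\label{secD}

Normalize the roots so that $(\alpha,\alpha)=2$. In types D and E, two roots with inner product $0$ or $1$ lie in a subsystem of type $D_4$. In $D_n$ this is visible in coordinates. In $E_n$ it holds because $W$ is transitive on pairs of each kind. Inspection of $D_4$ then gives two facts.
\begin{enumerate}
\item[(a)] If $(\alpha,\beta)=1$, there are three mutually orthogonal roots with sum $\alpha+\beta$, each having inner product $1$ with both $\alpha$ and $\beta$. For $e_1+e_2$ and $e_1+e_3$, these are $e_1\pm e_4$ and $e_2+e_3$.
\item[(b)] If $(\alpha,\beta)=0$, at least four roots have inner product $1$ with both.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmDE}]
A hyperplane $f=1$, with $f$ linear, meets at least one of any two opposite Coxeter chambers. It meets both exactly when $\ker f$ cuts them. So it meets exactly $|W|/2$ chambers if and only if $f$ is proportional to a root. The case $|G|=1$ therefore gives $K_\alpha=\{\delta_\alpha=c_\alpha\}$ with $\delta_\alpha\in\Phi$ and $c_\alpha>0$. The case $|G|=2$ shows that the $K_\alpha$ are distinct.

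Adding two such hyperplanes to $\Cox(\Phi)$ gives $2|W|$ regions, plus one for each chamber meeting their intersection. Say that they {\sf clash} if their intersection meets no chamber. Distinct hyperplanes $\delta=c$ and $\delta'=c'$ clash exactly when they are parallel, or when $(\delta,\delta')=1$ and $c=c'$. Indeed, the only reflecting hyperplane which can contain a nonempty intersection is the third one in a subsystem of type $A_2$. Comparing with $\Shi(G)$, we get
\begin{equation}\label{clash}
K_\alpha\text{ and }K_\beta\text{ clash}\iff(\alpha,\beta)=1.
\end{equation}
The description of clashing also shows that a hyperplane which clashes with two distinct parallel hyperplanes is parallel to them.

Let $\theta$ be the highest root. Every root $\gamma$ with $(\gamma,\theta)=1$ is positive. Suppose that some other $K_\alpha$ is parallel to $K_\theta$. Then $(\alpha,\theta)=1$, and (a) gives orthogonal positive roots $\gamma,\gamma'$ whose hyperplanes clash with both $K_\alpha$ and $K_\theta$. These hyperplanes are then parallel, contradicting \eqref{clash}.

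It follows that $c_\gamma=c_\theta$ and $(\delta_\gamma,\delta_\theta)=1$ whenever $(\gamma,\theta)=1$. No two of these $K_\gamma$ are parallel. Any remaining positive root $\eta\neq\theta$ is orthogonal to $\theta$. By (b), $K_\eta$ clashes with at least four of the $K_\gamma$, and it is parallel to at most one. Hence $c_\eta=c_\theta$, and all the constants equal a single $c$.

Suppose that $\delta_\alpha=-\delta_\beta$. Then $(\alpha,\beta)=1$, and at least one root $\gamma$ supplied by (a) is positive. The hyperplane $K_\gamma$ is parallel to $K_\alpha$ and $K_\beta$ and has constant $c$, so it equals one of them. This is a contradiction. Thus $S=\{\delta_\alpha:\alpha\in\Phi^+\}$ contains exactly one root from each opposite pair.

By \eqref{clash}, $S$ has as many pairs with inner product $1$ as $\Phi^+$ does. Each such pair lies in a unique subsystem of type $A_2$. Such a subsystem meets $S$ either in a positive system, which contributes two pairs, or in three roots with sum zero, which contribute none. Only the first case occurs for $\Phi^+$, so only the first case occurs for $S$. Hence $S$ is closed under sums which are roots. A closed set with $\Phi=S\sqcup-S$ is a positive system, so $S=w\Phi^+$ for some $w\in W$.
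\end{proof}

\section{Closing remarks}\label{close}

The dominance half of Theorem~\ref{old} does not extend to these arrangements. For $n=3$, the arrangement $\Shi^2(\emptyset)$ has $5$ dominant regions and $\Ish^2(\emptyset)$ has $10$. Likewise $\Shi(B_2)$ has $6$ dominant regions, while no Coxeter chamber contains more than $5$ regions of $\Ish(B_2)$.

Arbitrary deletions cannot be allowed in Theorem~\ref{thmBC}. Tran and Tsujie observed this for $\Ish(B_3)$. In fact, in $B_n$ or $C_n$ with $n\geq3$, no family of hyperplanes $x_j=a$ satisfies the hypothesis of Theorem~\ref{thmDE}. The Shi hyperplanes of
\[
x_1-x_3,\quad x_2-x_3,\quad x_2+x_3,\quad x_3,\quad x_1,
\]
with the last two roots doubled in type C, form an induced $5$-cycle under clashing. Two hyperplanes $x_j=a$ clash exactly when they share $j$ or share $|a|$. These two relations must alternate around an induced cycle of length at least $4$, so its length is even.

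The cones over the full arrangements $\Ish^m$ are supersolvable \cite{AST,TT}. Suppose an arrangement has a supersolvable cone and its linear hyperplanes form $\Cox(\Phi)$. Then the localization $\Cox(\Phi)$ is supersolvable too. For irreducible $\Phi$ of rank at least $3$, this forces type A, B, or C \cite{BI}. So in rank at least $3$, Theorems~\ref{thmA} and~\ref{thmBC} cover every root system and every $m$ for which an Ish arrangement with supersolvable cone can exist.

Theorem~\ref{thmDE} needs no supersolvability, but it assumes compatibility with deletion, and we have not proved it for $F_4$. We have not treated $G_2$. We leave the following part of Problem~\ref{prob} open.

\begin{problem}
Classify the families $(K_\alpha)$ in type $F_4$ which satisfy the hypothesis of Theorem~\ref{thmDE}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AST} T. Abe, D. Suyama, and S. Tsujie, The freeness of Ish arrangements, J. Combin. Theory Ser. A 146 (2017); arXiv:1410.2084.

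\bibitem{ATT} T. Abe, T. N. Tran, and S. Tsujie, Vertex-weighted digraphs and freeness of arrangements between Shi and Ish, arXiv:2108.02518.

\bibitem{A} D. Armstrong, Hyperplane arrangements and diagonal harmonics, J. Comb. 4 (2013); arXiv:1005.1949.

\bibitem{AR} D. Armstrong and B. Rhoades, The Shi arrangement and the Ish arrangement, Trans. Amer. Math. Soc. 364 (2012), 1509--1528.

\bibitem{AL} C. A. Athanasiadis and S. Linusson, A simple bijection for the regions of the Shi arrangement of hyperplanes, Discrete Math. 204 (1999).

\bibitem{BI} H. Barcelo and E. Ihrig, Lattices of parabolic subgroups in connection with hyperplane arrangements, J. Algebraic Combin. 9 (1999).

\bibitem{B} O. Bernardi, Deformations of the braid arrangement and trees, Adv. Math. 335 (2018).

\bibitem{CLW1} Y. Chen, A. Li, and S. Wang, Characteristic polynomials of graph- and digraph-deleted Catalan arrangements, arXiv:2607.03911.

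\bibitem{CLW2} Y. Chen, A. Li, and S. Wang, Interval deformations of Coxeter arrangements, arXiv:2608.29203.

\bibitem{DM} P. Deshpande and K. Menon, Sketches, moves and partitions: counting regions of deformations of reflection arrangements, arXiv:2308.16653.

\bibitem{DG} R. Duarte and A. Guedes de Oliveira, Between Shi and Ish, Discrete Math. 341 (2018); arXiv:1703.02509.

\bibitem{G} B. Gordon, Sieve-equivalence and explicit bijections, J. Combin. Theory Ser. A 34 (1983).

\bibitem{J} A. Joyal, Une th\'eorie combinatoire des s\'eries formelles, Adv. Math. 42 (1981).

\bibitem{LRW} E. Leven, B. Rhoades, and A. T. Wilson, Bijections for the Shi and Ish arrangements, European J. Combin. 39 (2014); arXiv:1307.6523.

\bibitem{Me} K. M\'esz\'aros, Posets, parking functions and the regions of the Shi arrangement revisited, arXiv:1106.3774.

\bibitem{SS} D. Scott and P. Suppes, Foundational aspects of theories of measurement, J. Symbolic Logic 23 (1958).

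\bibitem{TT} T. N. Tran and S. Tsujie, A type $B$ analog of the Ish arrangement, Algebr. Comb. 8 (2025), 267--294; arXiv:2304.12022.

\bibitem{Z} N. Zhang, Characteristic polynomials of deformations of Coxeter arrangements via levels of regions, preprint (2024).

\end{thebibliography}

\end{document}
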